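\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

\title{Approximation in measure for elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any K3 surface over a number field with two elliptic fibrations. We show that, over a finite extension, the rational points outside any given thin set have closure of measure $1-o(1)$ in the product of the local points at any $r$ large places, for each fixed $r$. This strengthens the potential Hilbert Property of Gvirtz-Chen and Mezzedimi under the same hypothesis. For surfaces with a single elliptic fibration we bound the measure away from zero.
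\end{abstract}

\maketitle

\section{Introduction}

We show that rational points on a K3 surface with two elliptic fibrations potentially approximate most local points at large primes.

Fix a model of a smooth projective variety $X$ over a number field $k$. For a place $v$ of good reduction, with residue field $\FF_v$ of size $q_v$, give $X(k_v)$ the probability measure for which all residue classes modulo a given power of $v$ have equal mass. For a finite set $S$ of such places, let $\vol_S$ be the product measure on $X(k_S)=\prod_{v\in S}X(k_v)$. We write $S\to\infty$ when $S$ runs through the sets of a fixed cardinality $r$ and $\min_{v\in S}q_v\to\infty$.

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface over a number field $k_0$ which has two distinct elliptic fibrations over $\ov k_0$. There is a finite extension $k_1/k_0$ such that, for every finite extension $k/k_1$, every thin set $\Theta\subset X(k)$ and every $r\geq1$,
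\[
\vol_S\bigl(\ov{X(k)\smallsetminus\Theta}\bigr)\longrightarrow1\qquad(S\to\infty,\ |S|=r),
\]
where the closure is taken in $X(k_S)$.
\end{theorem}

The fibrations may be isotrivial, may have reducible fibres and need not have sections. The places may have any degree and may lie over the same prime. In particular, $X(k)$ reduces onto $(1-o(1))\,q_v^2$ points of $X(\FF_v)$ as $q_v\to\infty$.

For these surfaces potential density is due to Bogomolov and Tschinkel \cite{BT}. Following work of Corvaja and Zannier \cite{CZ}, Demeio \cite{De} and their own paper \cite{GM1}, Gvirtz-Chen and Mezzedimi proved the potential Hilbert Property \cite[Theorem~1.1]{GM}. This is the assertion that the set $X(k)\smallsetminus\Theta$ above is non-empty. At the other extreme, Skorobogatov's conjecture on the Brauer--Manin obstruction predicts weak weak approximation: $X(k)$ should be dense in $X(k_S)$ whenever $X(k)\ne\emptyset$ and $S$ avoids a fixed finite set.

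Exact local density has been proved for some special surfaces. Swinnerton-Dyer \cite{SD} treated certain diagonal quartics at the prime $2$, and Pannekoek \cite{Pa} certain Kummer surfaces. Konstantinou, Navone and Spencer \cite{KNS} show that $\Km(E\times E)$, for $E/\QQ$ without complex multiplication, has $p$-adically dense rational points for a density one set of $p$, and for all large $p$ if $E$ has a rational point of order two.

We also obtain a result for the surfaces with a unique elliptic fibration, which are classified in \cite[\S4]{GM} and are not covered by the main theorem there.

\begin{theorem}\label{thm:all}
Let $X$ be any elliptic K3 surface over a number field. There are $c>0$ and a finite extension $k$ of the base field such that, for every $r\geq 1$,
\[
\liminf_{S\to\infty,\ |S|=r}\vol_S\bigl(\ov{X(k)}\bigr)\geq c^r .
\]
If $X$ has a non-isotrivial elliptic fibration, any $c<1$ can be achieved by a suitable $k$.
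\end{theorem}

The proof of Theorem~\ref{thm:main} begins on an auxiliary K3 surface dominating $X$. In Sections~\ref{sec:curves} and \ref{sec:reduction} we find rational curves whose points modulo $v$ generate subgroups of bounded index in the fibres. This uses the salient ramification of \cite{BT} and the counting argument of Gupta and Murty \cite{GuM} (see \cite{HV} for function fields), with many curves taking the place of large Mordell--Weil rank. Section~\ref{sec:discs} passes from $\FF_v$ to $k_v$. There we apply Stepanov's method, in the manner of Heath-Brown \cite{HB}, to Voloch's $p$-descent map, whose link with tangencies is due to Ulmer and Voloch \cite{UV}. Section~\ref{sec:proof} descends to $X$. It rests on a version in measure of Demeio's reduction to vertically ramified covers \cite{De}, and on two geometric results of \cite{GM}. The use of two fibrations to move around modulo $v$ is in the spirit of \cite{BGS}.

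Our results fall short of weak weak approximation: a set of small measure may be missed, and $r$ is fixed before the places are chosen. Also, since $k$ depends on $c$, Theorem~\ref{thm:all} does not give the potential Hilbert Property for surfaces with a unique fibration.

\section{Elliptic K3 surfaces}

An elliptic fibration $f\colon X\to\PP^1$ over $k$ is not required to have a section. Let $J_f$ be its Jacobian fibration, and choose a divisor $L$ of degree $d>0$ on the generic fibre. On the smooth fibres put
\begin{equation}\label{eq:mult}
\pi_f(x)=[dx-L]\in J_f,\qquad [n]_f\,x=x+\tfrac{n-1}{d}\,\pi_f(x)\quad(n\equiv1\bmod d).
\end{equation}
These maps are étale and defined over $k$, and $[n]_f[n']_f=[nn']_f$. On a geometric fibre, $[n]_f$ is multiplication by $n$ for a suitable origin.

If $X$ is a K3 surface over $\ov\QQ$ with two elliptic fibrations, let $\Delta_X$ be the union of the curves contracted by every elliptic fibration. It is an ADE configuration of $(-2)$-curves, and finitely many fibrations suffice to define it.

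\begin{proposition}\label{prop:GM}
Let $X$ be a K3 surface over $\ov\QQ$ with an elliptic fibration $f$.
\begin{enumerate}
\item If $X$ has a second elliptic fibration, the étale fundamental group of $X\smallsetminus\Delta_X$ is finite.
\item For every large prime $\ell$ there are a K3 surface $X'$ with two elliptic fibrations and a rational map $X'\dashrightarrow X$ of degree $\ell^2$, which is multiplication by $\ell$ over the smooth fibres of $f$, such that $X'\smallsetminus\Delta_{X'}$ has no non-trivial connected étale cover.
\end{enumerate}
\end{proposition}

\begin{proof}
These are \cite[Propositions~3.2 and 3.3]{GM}, except that the conclusion given there in (2) is that $\Delta_{X'}$ has at most three components. Hence $X'\smallsetminus\Delta_{X'}$ has Euler number at least $18$. Contract $\Delta_{X'}$ to rational double points. A connected étale cover of degree $N$ of the smooth locus extends to a normal projective surface with rational double points and trivial canonical class. So the cover is the complement of finitely many points and ADE configurations in a K3 or abelian surface. Thus $18N\leq24$ and $N=1$.
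\end{proof}

\begin{proposition}\label{prop:noniso}
Every elliptic K3 surface over $\ov\QQ$ is rationally dominated by a K3 surface over $\ov\QQ$ with two distinct non-isotrivial elliptic fibrations.
\end{proposition}

\begin{proof}
A product Kummer surface $\Km(E\times E')$ has two such fibrations. Indeed, two of the four rational curves coming from $E$, two of the four coming from $E'$, and the four exceptional curves joining them form a fibre of type $I_8$. Two distinct such cycles with a common component belong to distinct fibrations.

This settles two cases. A K3 surface of Picard rank $20$ is dominated by a product Kummer surface \cite{SI,Sh2}. A K3 surface with a fibration of constant $j$-invariant different from $0,1728$ has four fibres of type $I_0^*$. Their sixteen simple components are disjoint, so they exhibit the surface as $\Km(A)$ \cite{Ni}. The preimage in $A$ of a general fibre consists of curves of genus one. Hence there is an isogeny $E\times E'\to A$, and $\Km(E\times E')$ dominates $\Km(A)$.

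It therefore suffices to apply the following claim twice, the second time to the fibration produced the first time. \emph{If $(Y,f)$ is an elliptic K3 surface of Picard rank at most $19$, then $Y$ is dominated by a K3 surface $Z$ which has a fibration with Jacobian $J_f$, and a different fibration $g$ whose $j$-invariant is not identically $0$ or $1728$.}

Write $T(\cdot)$ for the transcendental lattice. We use the following facts; see \cite[Ch.~11]{Hu} and \cite[\S2.3]{MS}. The K3 torsors under $J_f$ are classified by $\Hom(T(J_f),\QQ/\ZZ)$, and the torsor with class $\beta$ has transcendental lattice $\ker\beta$. If a fibration $g$ on $Z$ has fibre class $G$ of divisibility $t$, then $T(J_g)$ is the overlattice of $T(Z)$ given by the subgroup $\langle G/t\rangle$ of the discriminant group.

The Hodge endomorphisms of $T(J_f)_\QQ$ form a number field. Choose a prime $\ell\equiv11\pmod{12}$ which does not divide the discriminant of $T(Y)$, and such that $\Lambda=T(J_f)\otimes\ZZ_\ell$ is stable under the roots of unity of this field. The lattice $\Lambda$ is unimodular of rank at least $3$, so $\Lambda=\langle a,b\rangle\oplus\Lambda_0$ with $a^2=b^2=0$ and $a\cdot b=1$. Let $\alpha$ be the class of order $\ell$ given by pairing with $a/\ell$, and let $Z$ be the torsor with class $[Y]+\alpha$. Since $[Y]$ has order prime to $\ell$, it is a multiple of $[Z]$. Hence $Z$ dominates $Y$.

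We have $T(Z)\otimes\ZZ_\ell=\langle a,\ell b\rangle\oplus\Lambda_0$. Its discriminant group has two isotropic lines, corresponding to $\Lambda$ and to $\Lambda'=\langle a/\ell,\ell b\rangle\oplus\Lambda_0$. Accordingly $\Pic(Z)\otimes\ZZ_\ell$ is the sum of $U(\ell)$ and a unimodular lattice, and the two isotropic basis vectors of $U(\ell)$, divided by $\ell$, generate these two lines. The quadric of isotropic lines in $\Pic(Z)_\QQ$ has a rational point, so its rational points are $\ell$-adically dense. We can therefore find a primitive isotropic $G\in\Pic(Z)$ which gives the line corresponding to $\Lambda'$. The Weyl group acts trivially on the discriminant group, so we may take $G$ nef. The resulting fibration $g$ has $T(J_g)\otimes\ZZ_\ell=\Lambda'\neq\Lambda$, so it differs from the first one.

If $j(g)$ were identically $0$ or $1728$, an automorphism of $J_g$ would make $\Lambda'$ stable under a root of unity $\zeta$ of order $3$ or $4$. Then $\Lambda/(\Lambda\cap\Lambda')\simeq\ZZ/\ell$ would be a $\ZZ[\zeta]$-module. This is impossible because $\ell\equiv11\pmod{12}$.
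\end{proof}

\section{Rational curves with independent branches}\label{sec:curves}

In Sections~\ref{sec:curves}--\ref{sec:discs}, $Z$ is a K3 surface over a number field $k\subset\CC$ with distinct non-isotrivial elliptic fibrations $g,h$ defined over $k$. We use the same $d$ in \eqref{eq:mult} for both.

\begin{lemma}\label{lem:R}
After a finite extension of $k$, there is a morphism $R\colon\PP^1\to Z$ such that $g\circ R$ is non-constant and $\pi_g\circ R$ has infinite order.
\end{lemma}

\begin{proof}
The surface $Z_{\ov k}$ contains infinitely many rational curves \cite{CGL}, and only finitely many lie in fibres of $g$. If $R$ parametrises another one and $\pi_g\circ R$ has order $N$, then $\PP^1$ dominates $X_1(N)$, so $N\leq12$. This excludes only finitely many curves.
\end{proof}

We assume from now on that $R$ is defined over $k$. For $n\equiv1\pmod d$ put
\[
R_n=[n]_g\circ R,\qquad\varphi_n=h\circ R_n\colon\PP^1\to\PP^1,\qquad P_n=\pi_h\circ R_n .
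\]
Thus $P_n$ is a section of $E_n=\varphi_n^*J_h$. Call a critical point $u$ of $\varphi_n$ \emph{salient} if $g\circ R$ is unramified at $u$ and the fibres of $g$ and $h$ through $R_n(u)$ are smooth.

\begin{lemma}\label{lem:critical}
For large $n$, the map $\varphi_n$ is non-constant of degree $O(n^2)$, and it takes $\gg n^2$ distinct values at salient points.
\end{lemma}

\begin{proof}
The degree bound is the quadratic growth of heights on the generic fibre of $g$, pulled back by $g\circ R$.

The restriction of $h$ to a smooth fibre of $g$ is a cover of $\PP^1$ of fixed degree. If all these covers were branched within one finite set, there would be finitely many of them and $g$ would be isotrivial. So some branch point moves with the fibre.

For $u$ in a small disc $\mathbb D$, identify the $g$-fibre through $R(u)$ with $\CC/(\ZZ+\ZZ\tau(u))$, with origin $R(u)$. Let $\Phi(u,w)$ be the function $h$ in these coordinates. We can choose $\mathbb D$ so that $\Phi(u,\cdot)$ has a critical point $w(u)$, holomorphic in $u$ and of constant ramification index $i\geq2$, whose value $b(u)$ is a finite and injective function of $u$. We also arrange that $g\circ R$ is unramified on $\mathbb D$ and that $b(\mathbb D)$ lies under smooth fibres of $h$.

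Write $\pi_g(R(u))$ as a holomorphic function $\xi(u)=\alpha(u)+\beta(u)\tau(u)$, with $\alpha,\beta$ real, and put $\eta=\xi'-\beta\tau'$. Then $d\alpha+\tau\,d\beta=\eta\,du$. By Manin's theorem of the kernel \cite{Ma}, $\alpha$ and $\beta$ are not both constant. After shrinking $\mathbb D$ we may therefore assume that $\eta$ has no zero.

Let $m=(n-1)/d$, so that $\varphi_n(u)=\Phi(u,m\xi(u))$. Uniformly for $u_1$ in a fixed closed subdisc of $\mathbb D$ and for bounded $z$,
\[
m\xi(u_1+z/m)-\lfloor m\alpha(u_1)\rfloor-\lfloor m\beta(u_1)\rfloor\,\tau(u_1+z/m)=w_1+\eta(u_1)z+O(1/m),
\]
where $w_1$ is bounded and independent of $z$. Define $z_1$ by $w_1+\eta(u_1)z_1=w(u_1)$. On a disc of fixed radius around $z_1$ we obtain
\[
\varphi_n(u_1+z/m)=b(u_1)+(z-z_1)^i\,U(z)+O(1/m),
\]
with $U$ holomorphic and bounded away from $0$ and $\infty$. By Cauchy's estimate and Rouché's theorem, the derivative vanishes at a point with $z-z_1=O(m^{-1/(i-1)})$. This gives a salient point with value $b(u_1)+O(1/m)$. The values at salient points are therefore $O(1/m)$-dense in a fixed open subset of $\CC$, so there are $\gg m^2$ of them.
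\end{proof}

Let $\Omega$ be an algebraic closure of $\ov k(t)$. A \emph{branch} of $R_n$ is a pair $s=(n,u)$ with $u\in\Omega$ and $\varphi_n(u)=t$. It determines a point $P_s=P_n(u)\in J_h(\Omega)$.

\begin{proposition}\label{prop:branches}
The section $P_n$ has infinite order for all large $n$. Moreover, there are an integer $\kappa$ and a sequence $n_1<n_2<\cdots$ such that, for every $J$, any $\kappa J$ distinct branches of the curves $R_{n_i}$ include $J$ whose points $P_s$ are linearly independent.
\end{proposition}

\begin{proof}
Let $u_0$ be a salient point of $\varphi_n$, and let $s=(n,u)$ be any branch. Choose a place of $\Omega$ at which $u$ specialises to $u_0$, and a generator $\sigma_s$ of its inertia group over $\ov k(t)$. Then $\sigma_su\neq u$. Since $g\circ R$ is unramified at $u_0$, the points $R_n(u)$ and $R_n(\sigma_su)$ are distinct. They specialise to the same point of a smooth fibre of $h$, and the kernel of specialisation is torsion free in residue characteristic zero. Hence $\sigma_sP_s-P_s$ has infinite order, and so does $P_n$.

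By Riemann--Hurwitz, the total ramification of $\varphi_n$ is $O(n^2)$. By Lemma~\ref{lem:critical} there is therefore a constant $\kappa$ such that, at $\gg n^2$ values of salient points, the local monodromy moves at most $\kappa$ branches of $R_n$. Choose $n_i$ inductively so large that one such value $t_i$ is not a critical value of any $\varphi_{n_j}$ with $j<i$. For a branch $s$ of $R_{n_i}$, take $\sigma_s$ above $t_i$.

Given $\kappa J$ branches, pick one, $s_1$, with $i$ maximal. Delete the at most $\kappa$ branches of our set moved by $\sigma_{s_1}$, and repeat to obtain $s_2,\dots,s_J$. Then $\sigma_{s_a}$ fixes $s_b$ for $b>a$. Applying $\sigma_{s_1}-1,\sigma_{s_2}-1,\dots$ in turn to a linear relation among the $P_{s_a}$ shows that its coefficients vanish.
\end{proof}

\section{Reduction modulo large primes}\label{sec:reduction}

Put $e=[k:\QQ]$ and $\delta=1/(20e)$. Any finite collection of varieties and maps is tacitly spread out, and places are large in terms of it. We write $\Pr$ for the proportion of $u$ in $\FF_v$, or in $\FF_S=\prod_{v\in S}\FF_v$, with a given property. We ignore the boundedly many $u\in\FF_v$ at which our data degenerate.

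\begin{lemma}\label{lem:orders}
Let $E$ be a non-isotrivial elliptic curve over $k(u)$, let $q=q_v$ be large, and put $N(u)=|E_u(\FF_v)|$. If $P\in E(k(u))$ has infinite order, let $I(u)$ be the index of $\langle P(u)\rangle$ in $E_u(\FF_v)$. For primes $\ell$ we have
\begin{enumerate}
\item $\Pr(\ell^a\mid N)\ll a\ell^{-a}$ if $\ell\leq\ell^a\leq q^\delta$;
\item $\Pr(\ell\mid I)\ll\ell^{-2}$ if $\ell\leq q^\delta$;
\item $\Pr(\ell\mid N)\ll\min(\ell,q^\delta)^{-1/2}$ for all $\ell$.
\end{enumerate}
The implied constants depend only on $E$ and $P$ over $\CC$.
\end{lemma}

\begin{proof}
In (1) and (2), $\ell$ is smaller than the residue characteristic $p$. The covers of the $u$-line defined by $E[\ell^a]$ and by $\ell^{-1}P$ are then tame, and their geometric monodromy groups are the same as over $\CC$ \cite[Exp.~XIII]{SGA1}. If $G$ is such a group, its Galois cover has genus $O(|G|)$ and $|G|\leq q^{5\delta}$. By Weil's bound, Frobenius lies in a conjugation-stable subset $\mathcal C$ of the relevant coset of $G$ with probability $\ll|\mathcal C|/|G|$.

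The monodromy of $E$ has finite index in $\SL_2(\ZZ)$. At most $(a+1)\ell^{2a}$ matrices over $\ZZ/\ell^a$ have determinant $q$ and trace $q+1$. This gives (1).

For large $\ell$, the monodromy on $E[\ell]$ is $\SL_2(\FF_\ell)$, and $P\notin\ell E(\CC(u))$ by the Lang--Néron theorem. Since $H^1(\SL_2(\FF_\ell),\FF_\ell^2)=0$, the group for $\ell^{-1}P$ is $\FF_\ell^2\rtimes\SL_2(\FF_\ell)$. If $\ell\mid I(u)$, then either the linear part $\gamma$ of Frobenius is trivial, or $\gamma-1$ has rank one and its image contains the translation part. These events have probability $O(\ell^{-3})$ and $O(\ell^{-2})$, which gives (2).

For (3) we may assume $\ell>q^\delta$. The Hasse interval contains $O(q^{1/2-\delta})$ multiples of $\ell$. A given number of points occurs for $O_\epsilon(q^{1/2+\epsilon})$ values of the $j$-invariant. Indeed, for ordinary curves, and for all curves if $q=p$, this number of values is bounded by a Kronecker class number of discriminant $O(q)$ \cite{Sc}; and there are only $O(p)$ supersingular invariants. Since $j(u)$ is non-constant of bounded degree, (3) follows.
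\end{proof}

Write $I_i$ for the index attached to $(E_{n_i},P_{n_i})$. We cannot control its large prime factors for a single $i$, but we can on average over $i$.

\begin{proposition}\label{prop:large}
Let $\beta_i(v)$ be the probability that $I_i(u)$ has a prime factor larger than $q_v^\delta$. There is a constant $K$ such that, for every fixed $m$,
\[
\beta_1(v)+\dots+\beta_m(v)\leq K+o(1)\qquad(q_v\to\infty).
\]
\end{proposition}

\begin{proof}
Put $q=q_v$, $J=2/\delta$ and $K=\kappa J^2$. Call a pair $(i,u)$, with $i\leq m$ and $u\in\FF_v$, \emph{bad} if $I_i(u)$ has such a factor. It lies over $t=\varphi_{n_i}(u)$. The number of pairs over any $t$ is bounded in terms of $m$. So it suffices to show that only $o(q)$ values of $t$ carry more than $K$ bad pairs.

Let $A_t=J_{h,t}(\FF_v)$. At most $1/\delta$ primes larger than $q^\delta$ divide $q-1$. By Lemma~\ref{lem:orders}(3) we may assume that none of them divides $|A_t|$. By the Weil pairing, the $\ell$-primary part of $A_t$ is then cyclic for every $\ell>q^\delta$. At most $J$ such primes divide $|A_t|$. Hence, if $t$ carries more than $K$ bad pairs, the points $P_{n_i}(u)$ of $\kappa J$ of them lie in a single subgroup $\ell A_t$, of order at most $2q^{1-\delta}$.

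Let $B\to\PP^1$ be a curve, over a finite extension of $k$, on which all branches of $R_{n_1},\dots,R_{n_m}$ are defined. Reduce it at a place above $v$ and choose $b\in B(\ov\FF_v)$ over $t$. Our pairs are the values at $b$ of distinct branches. By Proposition~\ref{prop:branches}, $J$ of them give independent sections $Q_1,\dots,Q_J$ of $J_h$ over $B$. Put $H=(2q^{1-\delta})^{1/J}$. By the pigeonhole principle, some $\sum a_jQ_j$ with $0<\max|a_j|\leq H$ vanishes at $b$.

The height pairing is computed from intersection numbers on the minimal elliptic surface over $B$ \cite{Sh1}, so it is unchanged by reduction at large places. Thus $\sum a_jQ_j$ is non-zero modulo $v$ and has height $O(H^2)$, and so it meets the zero section in $O(H^2)$ points. There are $O(H^J)$ sections to consider. The number of possible $t$ is therefore $O(H^{J+2})=O(q^{(1-\delta)(1+\delta)})=o(q)$.
\end{proof}

\begin{proposition}\label{prop:index}
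For every $r$ and $\epsilon>0$ there are positive integers $m,M$ with the following property. If $S$ consists of $r$ sufficiently large places, then for some $i\leq m$, with probability at least $1-\epsilon$ for $u\in\FF_S$,
\[
\ZZ\cdot\bigl(P_{n_i}(u_v)\bigr)_{v\in S}\ \supset\ M\cdot\prod_{v\in S}E_{n_i,u_v}(\FF_v).
\]
\end{proposition}

\begin{proof}
Take $m>2rK/\epsilon$. By Proposition~\ref{prop:large}, some $i\leq m$ satisfies $\sum_{v\in S}\beta_i(v)\leq\epsilon/2$. Write $N_v,I_v$ for the order and the index at $u_v$, and let $L$ be a large constant. The implied constants below depend only on $m$ and $r$.

By Lemma~\ref{lem:orders}(2), outside an event of probability $\epsilon/2+O(1/L)$, no prime $\ell>L$ divides any $I_v$.

Next let $v\neq w$ in $S$ with $q_v\leq q_w$. The variables $N_v$ and $N_w$ are independent. By Lemma~\ref{lem:orders}(1), they share a prime in $(L,q_v^\delta]$ with probability $O(1/L)$. At most $2/\delta$ primes above $q_v^\delta$ divide $N_v$, and by Lemma~\ref{lem:orders}(3) one of these divides $N_w$ with probability $o(1)$.

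Outside these events, our cyclic group contains the $\ell$-primary part of the product for every $\ell>L$. Fix $L$ so that their total probability is at most $3\epsilon/4$. By Lemma~\ref{lem:orders}(1), for a large constant $a$, the probability that $\ell^a\mid N_v$ for some $\ell\leq L$ and some $v\in S$ is at most $\epsilon/4$. Take $M=(L!)^a$.
\end{proof}

\section{Residue discs}\label{sec:discs}

For a K3 surface $X$ over $k$ and $x\in X(\FF_S)$, the \emph{residue disc} of $x$ is the set of points of $X(k_S)$ reducing to $x$. Let $\rho_S(x)\in[0,1]$ be the proportion of this disc, by measure, which lies in $\ov{X(k)}$. The aim of this section is the following statement.

\begin{proposition}\label{prop:discs}
For each fixed large $n$, the average of $\rho_S(R_n(u))$ over $u\in\FF_S$ tends to $1$ as $S\to\infty$.
\end{proposition}

We need three lemmas. The first concerns tangencies with torsion multisections. The degree argument of \cite{UV} bounds their number by $O(p)$, which says nothing about $\FF_p$-points, so a further argument is required.

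\begin{lemma}\label{lem:tangent}
Let $E/k(u)$ be non-isotrivial and let $P\in E(k(u))$ have infinite order. For all but $o(q_v)$ elements $u_0\in\FF_v$, the point $P(u_0)$ has order prime to the residue characteristic $p$, and modulo $v$ the section $P$ is transverse at $u_0$ to the torsion multisection of that order.
\end{lemma}

\begin{proof}
The statement on the order follows from Lemma~\ref{lem:orders}(3).

\emph{Step 1: the descent map.} Write $E\colon y^2=x^3+a_4x+a_6$, with discriminant $\mathcal D$. Let $'$ denote $d/du$ and put $\lambda=a_4j'/(18a_6j)$. Modulo $v$, write
\[
(x^3+a_4x+a_6)^{(p-1)/2}=x^pM(x)+Hx^{p-1}+(\text{lower terms}).
\]
The Hasse invariant $H$ is non-zero because $j$ is non-constant. By \cite{Vo,Br} (see \cite[\S2]{UV}), the formula
\[
\mu(Q)=yM(x)+z^p-Hz,\qquad z=\frac{x'}{2\lambda y}-\frac{12x^2+(\mathcal D'/\lambda\mathcal D)\,x+8a_4}{12y},
\]
is additive in $Q=(x,y)$, for points over separable extensions of $\FF_v(u)$. In particular it vanishes on torsion sections of order prime to $p$. It involves only first derivatives. So, with boundedly many exceptions, every tangency is a zero of $\mu:=\mu(P)$. The rational functions $\mu,H,H'$ have degree $O(p)$.

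\emph{Step 2: a differential equation.} Let $\mathcal L=\partial^2+a\partial+b$ be the Picard--Fuchs operator of $dx/y$. As is classical, $\mathcal LH=0$ modulo $v$. The Wronskian of the periods is a constant multiple of the Kodaira--Spencer function $\lambda$, so $\lambda'=-a\lambda$. Manin's map $\mathcal M(Q)=\mathcal L\int_0^Qdx/y$ equals $x''/y$ plus a polynomial of degree at most $2$ in $x'$ over $k(u)(x,y)$ \cite{Ma}. Its additivity is an algebraic identity, which persists modulo large $v$.

In $\mu(Q)'+(H/2\lambda)\mathcal M(Q)$ the terms in $x''$ cancel. This expression is additive and has degree at most $2$ in $x'$. It thus defines a homomorphism to $\GG_a$ from the group of $1$-jets of $E$. That group is an extension of $E$ by $\GG_a$, non-split because $j'\neq0$. On $\GG_a$ the homomorphism is additive of degree at most $2$, hence linear, hence zero, since otherwise it would split the extension. It therefore factors through $E$ and vanishes. So $(Y_0,Y)=(\mu,H)$ solves the reduction of the system
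\begin{equation}\label{eq:system}
Y_0'=wY,\qquad\mathcal LY=0,\qquad\text{where } w=-\mathcal M(P)/2\lambda\in k(u).
\end{equation}

\emph{Step 3: algebraic independence.} The differential Galois group of \eqref{eq:system} over $\CC(u)$ is an extension of $\SL_2$ by either $0$ or $\GG_a^2$. In the first case the system splits: there are $\alpha,\beta\in\CC(u)$ with $(\alpha Y+\beta Y')'=wY$ whenever $\mathcal LY=0$. Eliminating $\alpha$ gives $\mathcal L(2\lambda\beta)=\mathcal M(P)$. The elliptic logarithm of $P$ then differs from a rational function by a complex combination of periods. Its monodromy cocycle is thus a coboundary over $\CC$, hence over $\QQ$. So a non-zero multiple of $P$ has a single-valued logarithm, and is infinitely divisible in $E(\CC(u))$. This contradicts the Lang--Néron theorem.

Hence $w\neq0$, and every solution with $Y\neq0$ has a three-dimensional orbit under the Galois group. By Picard--Vessiot theory, if such a solution lies in a differential field containing $k(u)$, with field of constants $\mathcal K$, then $Y_0,Y,Y'$ are algebraically independent over $\mathcal K(u)$. Apply this to ultraproducts of the fields $\FF_v(u)$, in which $u^p$ is a constant. We find that, for every $D$ and all large $v$, the five functions $u,u^p,\mu,H,H'$ satisfy no non-trivial polynomial relation of degree at most $D$ over $\FF_v$.

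\emph{Step 4: counting zeros.} In particular $\mu\neq0$. If $q_v\geq p^2$, its $O(p)$ zeros are negligible. Suppose that $q_v=p$. Fix integers $m\geq B$ and consider
\[
\Psi=\sum c_{ij\alpha\beta\gamma}\,u^i(u^p)^j\mu^\alpha H^\beta(H')^\gamma\qquad(i<m,\quad j<B,\quad\alpha+\beta+\gamma<B).
\]
There are at least $mB^4/6$ coefficients. Let $V(u)$ be a common denominator of $a,b,w$. By \eqref{eq:system}, for $s<m$ the function $V^s\partial^s\Psi$ is given by an expression of the same shape, with degree $O(m)$ in $u$. Substitute $0$ for $\mu$ and $u$ for $u^p$ in each of these expressions, and require the resulting polynomials in $u,H,H'$ to vanish identically. This imposes at most $Cm^2B^2$ linear conditions, where $C$ depends only on \eqref{eq:system}.

For large $B$ and $m=\lfloor B^2/7C\rfloor$ there is a non-zero solution, and $\Psi\neq0$ for large $v$ by Step 3. With boundedly many exceptions, $\Psi$ vanishes to order at least $m$ at each zero of $\mu$ in $\FF_p$, because $m<p$. As $\Psi$ has degree $O(Bp)$, there are $O(p/B)$ such zeros for large $p$. Since $B$ is arbitrary, the lemma follows.
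\end{proof}

For the rest of this section put $m=(e+1)2^e$. Let $F$ be an étale algebra of dimension at most $e$ over a field $\FF$. We say that lines $D_1,\dots,D_m$ in $F^2$ are \emph{in general position} if no non-zero multilinear form on $\prod_{\sigma\colon F\to\ov\FF}\ov\FF{}^2$ vanishes on $(\sigma D_j)_\sigma$ for $2^e$ indices $j$. This property passes to direct factors of $F$.

\begin{lemma}\label{lem:position}
Fix a large $n$. There are arbitrarily large primes $\nu_1,\dots,\nu_m\equiv1\pmod d$ with the following property. For all but a proportion $O(1/p)$ of $u\in F=\cO_k/p$, the lines $\ker d(h\circ[\nu_j]_g)$ in the tangent plane of $Z$ at $R_n(u)$ are in general position.
\end{lemma}

\begin{proof}
Complete $R_n'(u)$ to a basis of the tangent plane over $k(u)$, and let $s_\nu\in k(u)$ be the slope of $\ker d(h\circ[\nu]_g)$. With boundedly many exceptions, $s_\nu$ vanishes at the salient points of $\varphi_{\nu n}$. It is non-zero because $\varphi_{\nu n}$ is non-constant. So $\deg s_\nu\to\infty$ by Lemma~\ref{lem:critical}.

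Take independent variables $u_\sigma$, indexed by the embeddings $\sigma\colon k\to\ov\QQ$. Let $Q$ be a non-zero polynomial in variables $Y_\sigma$, of degree at most one in each, whose coefficients are rational functions of all the $u_\sigma$. We claim that $Q$ does not vanish at $Y_\sigma=s_\nu^\sigma(u_\sigma)$ for large $\nu$. We use induction on the number of $Y_\sigma$ which occur. Write $Q=Q_1Y_\sigma+Q_0$ with $Q_1\neq0$. The value of $Q_1$ is non-zero by induction. If $Q$ vanished, then $s_\nu^\sigma(u_\sigma)$ would equal the value of $-Q_0/Q_1$, whose degree in $u_\sigma$ is bounded independently of $\nu$. This proves the claim.

We can therefore choose $\nu_1<\dots<\nu_m$ successively so that any $2^e$ of the vectors
\[
\Bigl(\prod_{\sigma\in I}s^\sigma_{\nu_j}(u_\sigma)\Bigr)_{I\subset\Hom(k,\ov\QQ)}
\]
have non-zero determinant. These determinants are non-zero rational functions of the coordinates of $u$ in a $\ZZ$-basis of $\cO_k$. They are thus defined and non-zero at all but $O(p^{e-1})$ elements of $\cO_k/p$.
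\end{proof}

The last lemma is proved by comparing a finite group with an algebraic envelope, as in \cite{No}.

\begin{lemma}\label{lem:shear}
Let $p$ be large in terms of $e$, and let $F$ be an étale $\FF_p$-algebra of dimension at most $e$. Let $(x_j,y_j)$, for $1\leq j\leq m$, be affine coordinate systems on $F^2$ whose directions $D_j=\langle\partial/\partial x_j\rangle$ are in general position. Then the group generated by the maps
\[
(x_j,y_j)\mapsto(cx_j,y_j)\qquad(c\in\FF_p^\times,\ 1\leq j\leq m)
\]
contains, for some $j$, all the shears $(x_j,y_j)\mapsto(x_j,y_j+ax_j)$ with $a\in F$.
\end{lemma}

\begin{proof}
First replace $\FF_p$ by a field $\FF$ of characteristic zero. The $m$ copies of $\GG_m$ generate a connected algebraic subgroup $G$ of $\mathrm{Res}_{F/\FF}\mathrm{Aff}_2$, and some product map $\GG_m^J\to G$ is surjective \cite[Proposition~2.2]{Bo}. We show that $G$ contains the shears for some $j$.

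Work over $\ov\FF$. Let $\mathfrak g\subset\prod_\sigma\mathfrak{pgl}_2$ be generated by the linear parts of the vector fields $\xi_j=x_j\,\partial/\partial x_j$. Call $\sigma$ \emph{solvable} if the projection of $\mathfrak g$ to that factor is not onto. It then fixes a line $L_\sigma$. A semisimple and a solvable Lie algebra have no non-zero common quotient. Hence $\mathfrak g=\mathfrak g_1\times\mathfrak g_2$, where $\mathfrak g_2$ is the projection to the solvable factors and $\mathfrak g_1$ is the projection to the others.

The algebra $\mathfrak g_1$ is the full product of its factors. Otherwise, by Goursat's lemma, two factors $\sigma,\sigma'$ would be identified by an element of $\mathrm{PGL}_2$. This element would carry $\sigma D_j$ to $\sigma'D_j$ for all $j$, contradicting general position.

For each solvable $\sigma$, fewer than $2^e$ indices satisfy $\sigma D_j=L_\sigma$. Discard these, leaving at least $2^e$ indices. For the remaining $j$, the linear part of $\xi_j$ at a solvable $\sigma$ is the projection onto $\sigma D_j$ along $L_\sigma$. In a basis whose second vector spans $L_\sigma$, it equals $\bigl(\begin{smallmatrix}1&0\\t_{j\sigma}&0\end{smallmatrix}\bigr)$, where $t_{j\sigma}$ is the slope of $\sigma D_j$. By general position, the vectors $(t_{j\sigma})_\sigma$ lie in no affine hyperplane. So the differences $\xi_j-\xi_{j'}$ span the product of the nilpotent lines in the solvable factors.

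Fix a remaining $j$. We have shown that, for each $\sigma$, the algebra $\mathfrak g$ contains the image of $x_j\,\partial/\partial y_j$ placed in the factor $\sigma$ alone. Lift this element to $\operatorname{Lie}G$ and take its component of eigenvalue $1$ under $\operatorname{ad}\xi_j$. In each factor this eigenspace of affine vector fields is spanned by $x_j\,\partial/\partial y_j$. Thus $\operatorname{Lie}G$ contains these vector fields, and $G$ contains the shears.

If the lemma failed for infinitely many $p$, we could apply this to an ultraproduct of counterexamples. For infinitely many of them we would obtain an algebraic group $G_p$ over $\FF_p$ containing the shears, and a surjective product map $\GG_m^J\to G_p$, all of bounded complexity. Counting points in the fibres shows that the group in the statement has bounded index in $G_p(\FF_p)$. Once $p$ exceeds this index, it contains every element of order $p$, and so all the shears. This is a contradiction.
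\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discs}]
Fix $\epsilon>0$ and take the primes $\nu_j$ of Lemma~\ref{lem:position} sufficiently large. By Lemmas~\ref{lem:orders}, \ref{lem:tangent} and \ref{lem:position}, with probability at least $1-\epsilon-o(1)$ the following hold for all $j$ and all $v\in S$:
\begin{enumerate}
\item[(a)] $\nu_j$ does not divide the number of $\FF_v$-points on the $g$-fibre through $R_n(u_v)$;
\item[(b)] no residue characteristic of $S$ divides the number of $\FF_v$-points on the $h$-fibre through $R_{\nu_jn}(u_v)$;
\item[(c)] $P_{\nu_jn}$ is transverse at $u_v$ to the torsion multisection;
\item[(d)] for each prime $p$, the lines of Lemma~\ref{lem:position} are in general position over the algebra $F=\prod_{v\in S,\,v\mid p}\FF_v$.
\end{enumerate}
Fix such a $u$. Let $D=\prod_pD_p$ be the residue disc of $R_n(u)$, with the places grouped by residue characteristic, and let $C=\ov{Z(k)}$. By weak approximation on $\PP^1$, the set $C$ contains $\prod_p\Gamma_p$, where $\Gamma_p\subset D_p$ is the image under $R_n$ of the residue disc of $(u_v)_{v\mid p}$.

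On fibres of good reduction the groups of local points are profinite. So \eqref{eq:mult} makes sense for multipliers in $1+d\widehat\ZZ$, and these maps send points of $C$ to $C$. The étale map $[\nu_j]_g$ identifies $D$ with the residue disc $D^{(j)}$ of $R_{\nu_jn}(u)$. By (a), its inverse is again such a multiplication. Hence it identifies $C\cap D$ with $C\cap D^{(j)}$.

View $c\in\ZZ_p^\times$ as an element of $\widehat\ZZ$ whose other components are $1$. By (b), $[c]_h$ acts trivially on the factors of $D^{(j)}$ away from $p$. At a place above $p$, a point of the disc has the form $\tau(t)+\xi$. Here $t$ is its image under $h$, $\tau$ is the local section of $h$ with $\pi_h\circ\tau$ torsion of order prime to $p$, and $\xi$ lies in the formal group. The map $[c]_h$ sends this point to $\tau(t)+c\xi$. Thus the maps $[\nu_j]_g^{-1}[c]_h[\nu_j]_g$ generate a group $G_p$ which preserves $C\cap D$ and acts only on $D_p$.

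Put $\cO=\prod_{v\in S,\,v\mid p}\cO_v$, and identify $D_p$ with $\cO^2$ by dividing local parameters by $p$. In the local parameters, the elements of $G_p$ are power series with integral coefficients. In the new coordinates they are therefore affine modulo $p$, and of degree at most $2$ modulo $p^2$. Modulo $p$ the generators have the form considered in Lemma~\ref{lem:shear}, with directions $\ker d(h\circ[\nu_j]_g)$. By (d), for some $j$ every shear is the reduction of an element of $G_p$. Lift $(x_j,y_j)$ to affine coordinates $(x,y)$ on $\cO^2$.

We claim that $G_p\Gamma_p$ is dense in $\{x\in\cO^\times\}$. Let $G_p'\subset G_p$ be the subgroup of elements reducing to shears. By (c) and Hensel's lemma, $x$ maps $\gamma\Gamma_p$ isometrically onto $\cO$ for every $\gamma\in G_p'$. Suppose that $\gamma\equiv\Sigma+p\eta\pmod{p^2}$, where $\Sigma$ is the shear with parameter $a\in\cO$ and $\deg\eta\leq2$. Then
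\[
\gamma^p\equiv\Sigma^p+p\sum_{i=0}^{p-1}\Sigma^{p-1-i}\circ\eta\circ\Sigma^i\equiv\Sigma^p\pmod{p^2},
\]
because the summand is a polynomial of degree at most $3$ in $i$. Taking further $p$-th powers gives
\begin{equation}\label{eq:shear}
\gamma^{p^s}(x,y)\equiv(x,\,y+p^sax)\pmod{p^{s+1}}\qquad(s\geq0).
\end{equation}
Let $z$ be a point with $x(z)\in\cO^\times$. Suppose that some $G_p'$-translate of $\Gamma_p$ passes through $z$ modulo $p^s$, which is vacuous for $s=0$. It then contains a point congruent to $z$ modulo $p^s$ with the same $x$-coordinate. Applying \eqref{eq:shear} with a suitable $a$ gives a translate through $z$ modulo $p^{s+1}$. This proves the claim.

The groups $G_p$ act on separate factors, so $\rho_S(R_n(u))\geq\prod_{v\in S}(1-1/q_v)$. As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By a \emph{cover} of a K3 surface $X$ over $k$ we mean a dominant rational map $\psi\colon W\dashrightarrow X$ from a geometrically integral surface over $k$. Shrink $W$ so that $\psi$ is an étale morphism, and let $A_S(W/X)$ be the average of $\rho_S\circ\psi$ over $W(\FF_S)$. By the Lang--Weil estimate, the choice of open set changes this only by $o(1)$ as $S\to\infty$. Note that $A_S(X/X)=\vol_S(\ov{X(k)})$.

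An étale map identifies residue discs, preserves their normalised measures, and sends rational points to rational points. Hence, if $Z\dashrightarrow X$ is a cover by a K3 surface and $W$ is a cover of $Z$, then
\begin{equation}\label{eq:push}
A_S(W/X)\geq A_S(W/Z)-o(1).
\end{equation}

\begin{proposition}\label{prop:start}
Let $Z$ and $R$ be as in Section~\ref{sec:curves}. For every $r$ and $\epsilon>0$ there are covers $W_1,\dots,W_m$ of $Z$ such that $\max_iA_S(W_i/Z)\geq1-\epsilon-o(1)$ as $S\to\infty$ with $|S|=r$.
\end{proposition}

\begin{proof}
Take $m,M$ from Proposition~\ref{prop:index}. Let $W_i$ be the total space of $E_{n_i}$, with the map $\psi_i(u,a)=R_{n_i}(u)+Ma$, the sum being taken in the fibres of $h$.

Given $S$, let $i$ and $u$ satisfy the conclusion of Proposition~\ref{prop:index}. By Lemma~\ref{lem:orders}(3), at a cost of $o(1)$ in probability we may assume that the order $N$ of $\prod_vE_{n_i,u_v}(\FF_v)$ is prime to the residue characteristics of $S$. For every $a$ in this group there is an integer $b$ with $Ma=bP_{n_i}(u)$. Then $\psi_i(u,a)=[1+db]_hR_{n_i}(u)$. After changing $b$ modulo $N$, the integer $1+db$ is prime to the residue characteristics, so $[1+db]_h$ is étale at $R_{n_i}(u)$. Hence $\rho_S(\psi_i(u,a))\geq\rho_S(R_{n_i}(u))$. Now apply Proposition~\ref{prop:discs}.
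\end{proof}

The next proposition is the descent step. It makes no assumption on the fibration.

\begin{proposition}\label{prop:descent}
Let $f$ be an elliptic fibration on a K3 surface $X$, both defined over $k$. Every cover $W\dashrightarrow X$ factors through a cover $Y\dashrightarrow X$ which is unramified over the generic fibre of $f$ and satisfies
\[
A_S(W/X)=A_S(Y/X)+o(1)\qquad(S\to\infty).
\]
\end{proposition}

\begin{proof}
Let $B$ be the curve whose function field is the algebraic closure of $k(\PP^1)$ in $k(W)$. Over $k(B)$ we have a map $W_\eta\to X_\eta$ of smooth, projective, geometrically integral curves. Let $\theta\colon Y_\eta\to X_\eta$ be its largest étale subcover. By uniqueness, its formation commutes with extension of the ground field. So $Y_\eta$ has genus one, and $W_\eta\to Y_\eta$ has geometrically no non-trivial étale subcover. Equivalently, $\Pic^0(Y_\eta)\to\Pic^0(W_\eta)$ is injective. Shrinking $B$ and inverting finitely many primes, we obtain smooth proper families $W\to Y\to B$ in which every fibre has this property.

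Put $D=d\deg\theta$ and $\pi_Y=\theta^*\circ\pi_f\circ\theta$. For $n\equiv1\pmod D$ define $[n]y=y+\frac{n-1}{D}\pi_Y(y)$. This is multiplication by $n$ for a suitable origin, and $\theta\circ[n]=[n]_f\circ\theta$.

Fix $b=(b_v)\in B(\FF_S)$. All estimates below are uniform in $b$. Write $W_v\to Y_v$ for the fibre over $b_v$. The compact group $\mathcal A=\{n\in\widehat\ZZ^\times:n\equiv1\bmod D\}$ permutes each $Y_v(\FF_v)$. Let $\phi_v(y)$ be the number of $\FF_v$-points of $W_v$ over $y$, and let $\langle\ ,\ \rangle$ be the inner product for the uniform probability measure. Weil's bound gives $\langle\phi_v,1\rangle=1+o(1)$. We claim that
\begin{equation}\label{eq:mixing}
\int_{\mathcal A}\bigl|\langle\phi_v,\phi_v\circ[n]\rangle-1\bigr|\,dn=o(1).
\end{equation}

Let $c$ be a constant bounding the degree of $W_v\to Y_v$ and the number of its branch points. Let $n,n'>c$ be distinct primes, congruent to $1$ modulo $D$ and different from the residue characteristic $p$. We first show that $[n]^*W_v\times_{Y_v}[n']^*W_v$ is geometrically irreducible.

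Let $G$ be the geometric monodromy group of $W_v\to Y_v$. Since $n$ and $n'$ are prime to $|G|$, both pull-backs have monodromy group $G$. A fibre of $[n]$ and a fibre of $[n']$ share at most one point. So above each branch point of $W_v\to Y_v$ there is a branch point of the first pull-back at which the second is unramified. It follows that the kernel of the second monodromy representation maps, under the first, to a normal subgroup of $G$ containing all inertia groups. This subgroup is transitive, because its orbits define an étale subcover. Irreducibility follows.

The fibre product is a tame cover of $Y_v$ of bounded degree, with $O(n^2+n'^2)$ branch points. Weil's bound now gives
\[
\langle\phi_v\circ[n],\phi_v\circ[n']\rangle=1+O\bigl((n^2+n'^2)\,q_v^{-1/2}\bigr).
\]
Fix $s$. For large $v$ we can choose $s$ such primes $l_1,\dots,l_s\leq(\log q_v)^2$ which do not divide $|Y_v(\FF_v)|$. They act on $Y_v(\FF_v)$ as elements of $\mathcal A$. With $\chi=\phi_v-1$, the functions $\chi\circ[l_i]$ are bounded by $c$ and are orthogonal up to $o(1)$. By Bessel's inequality,
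\[
\sum_{i=1}^s\langle\chi\circ[n],\chi\circ[l_i]\rangle^2\leq c^4+o(1)\qquad\text{for all }n\in\mathcal A .
\]
Integrating gives $\int_{\mathcal A}\langle\chi\circ[n],\chi\rangle^2\,dn\leq c^4/s+o(1)$. As $s$ is arbitrary, \eqref{eq:mixing} follows.

Let $\phi=\bigotimes_v\phi_v$, a function on $\prod_vY_v(\FF_v)$, and let $\widetilde\phi$ be its average under the diagonal action of $\mathcal A$. By \eqref{eq:mixing},
\[
\|\widetilde\phi-1\|^2=\int_{\mathcal A}\prod_v\langle\phi_v,\phi_v\circ[n]\rangle\,dn-2\prod_v\langle\phi_v,1\rangle+1=o(1).
\]
Each element of $\mathcal A$ acts on this finite set as an integer $n$ prime to the residue characteristics of $S$. Then $[n]_f$ is étale, so $\rho_S(\theta[n]y)\geq\rho_S(\theta y)$ for all $y$. Since $[n]$ is a permutation, equality holds. Thus $\rho_S\circ\theta$ is $\mathcal A$-invariant, and
\[
\langle\rho_S\circ\theta,\phi\rangle=\langle\rho_S\circ\theta,\widetilde\phi\rangle=\langle\rho_S\circ\theta,1\rangle+o(1).
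\]
All the curves $W_v$ and $Y_v$ have $q_v+O(q_v^{1/2})$ points. Averaging over $b$ therefore proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $X'\dashrightarrow X$ as in Proposition~\ref{prop:GM}(2), with $\ell$ prime to the order of the group in Proposition~\ref{prop:GM}(1). Choose $Z\dashrightarrow X'$ by Proposition~\ref{prop:noniso}, and $R$ by Lemma~\ref{lem:R}. Let $k_1$ be a finite extension of $k_0$ over which these data are defined, together with $g$, $h$ and finite sets of fibrations defining $\Delta_X$ and $\Delta_{X'}$. Let $k$ be a finite extension of $k_1$.

Given a cover $W$ of $X$, apply Proposition~\ref{prop:descent} to the chosen fibrations repeatedly, until none of them lowers the degree. We reach an intermediate cover $Y$ with $A_S(Y/X)=A_S(W/X)+o(1)$ which is unramified along every curve not contained in $\Delta_X$. By purity, $Y$ is birational to a geometrically connected finite étale cover of $X\smallsetminus\Delta_X$. The same holds for $X'$.

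For $X'$ such a cover has degree one. So every cover $W$ of $X'$ satisfies $A_S(W/X')=A_S(X'/X')+o(1)$. Apply this to the finitely many covers of Proposition~\ref{prop:start} and use \eqref{eq:push}. We obtain $A_S(X'/X')\geq1-\epsilon-o(1)$ for every $\epsilon>0$, so $A_S(X'/X')\to1$.

By \eqref{eq:push} again, $A_S(X'/X)\to1$. For $W=X'$, the degree of $Y$ over $X$ divides both $\ell^2$ and the order of the geometric fundamental group of $X\smallsetminus\Delta_X$. It therefore equals one. Hence $A_S(X/X)\to1$, which is the theorem for $\Theta=\emptyset$ and every $r$.

A general thin set $\Theta$ is contained in a finite union $\Theta_1\cup\dots\cup\Theta_s$, where each $\Theta_i$ is either not Zariski dense or the image of the rational points of a cover of degree at least two. By \cite[\S3.6]{Se} there is a $c>0$ such that, for each $i$ and infinitely many places $w$, the reduction of $\Theta_i$ misses a proportion at least $c$ of $X(\FF_w)$.

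Given $S$, choose distinct such places $w_1,\dots,w_s$ of larger norm than those in $S$, and call this set $S'$. We obtain an open set $U\subset X(k_{S'})$ of measure at least $c^s$ which is disjoint from $\Theta$. Let $V$ be the complement of $\ov{X(k)\smallsetminus\Theta}$ in $X(k_S)$. The open set $V\times U$ contains no rational point. The case $\Theta=\emptyset$, applied to $S\cup S'$, gives $c^s\vol_S(V)\to0$.
\end{proof}

\section{K3 surfaces with one elliptic fibration}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $f$ be an elliptic fibration on $X$, non-isotrivial if possible, and take $\psi\colon X'\dashrightarrow X$ of degree $\ell^2$ as in Proposition~\ref{prop:GM}(2). Choose $k$ so that $f$ and $\psi$ are defined over $k$ and Theorem~\ref{thm:main} applies to $X'$. Over the smooth fibres, $\psi$ is étale and identifies residue discs. Let $c_v$ be the proportion of points of $X(\FF_v)$ which lie on a smooth fibre and lift to $X'(\FF_v)$. Since $\vol_S(\ov{X'(k)})\to1$, we obtain
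\[
\vol_S\bigl(\ov{X(k)}\bigr)\geq\prod_{v\in S}c_v-o(1).
\]
Always $c_v\geq\ell^{-2}-o(1)$, which gives the first assertion.

If $\ell$ does not divide the number of $\FF_v$-points of a smooth fibre, then $\psi$ is bijective on $\FF_v$-points over that fibre. When $f$ is non-isotrivial, Lemma~\ref{lem:orders}(1) therefore gives $c_v\geq1-O(1/\ell)-o(1)$, with an implied constant independent of $k$ and $\ell$. Taking $\ell$ large gives the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} F.~Bogomolov and Y.~Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000).

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BGS} J.~Bourgain, A.~Gamburd and P.~Sarnak, \emph{Markoff triples and strong approximation}, C. R. Math. Acad. Sci. Paris 354 (2016).

\bibitem{Br} A.~Broumas, \emph{Effective $p$-descent}, Compositio Math. 107 (1997).

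\bibitem{CGL} X.~Chen, F.~Gounelas and C.~Liedtke, \emph{Curves on K3 surfaces}, Duke Math. J. 171 (2022).

\bibitem{CZ} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).

\bibitem{De} J.~L.~Demeio, \emph{Elliptic fibrations and Hilbert property}, arXiv:1808.09808.

\bibitem{SGA1} A.~Grothendieck, \emph{Revêtements étales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{GuM} R.~Gupta and M.~R.~Murty, \emph{Primitive points on elliptic curves}, Compositio Math. 58 (1986).

\bibitem{GM1} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, arXiv:2109.03726.

\bibitem{GM} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{Non-thin rational points for elliptic K3 surfaces}, arXiv:2404.06844.

\bibitem{HV} C.~Hall and J.~F.~Voloch, \emph{Towards Lang--Trotter for elliptic curves over function fields}, Pure Appl. Math. Q. 2 (2006).

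\bibitem{HB} D.~R.~Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, in: Analytic number theory, vol.~2, Birkhäuser, 1996.

\bibitem{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{KNS} A.~Konstantinou, G.~Navone and H.~Spencer, \emph{On the $p$-adic density of rational points on split Kummer surfaces}, arXiv:2612.02165.

\bibitem{Ma} Yu.~I.~Manin, \emph{Rational points of algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963).

\bibitem{MS} R.~Meinsma and E.~Shinder, \emph{Derived equivalence for elliptic K3 surfaces and Jacobians}, arXiv:2303.16638.

\bibitem{Ni} V.~V.~Nikulin, \emph{On Kummer surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975).

\bibitem{No} M.~V.~Nori, \emph{On subgroups of $\mathrm{GL}_n(\FF_p)$}, Invent. Math. 88 (1987).

\bibitem{Pa} R.~Pannekoek, \emph{On $p$-adic density of rational points on K3 surfaces}, arXiv:1301.7281.

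\bibitem{Sc} R.~Schoof, \emph{Nonsingular plane cubic curves over finite fields}, J. Combin. Theory Ser. A 46 (1987).

\bibitem{Se} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem{Sh1} T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990).

\bibitem{Sh2} T.~Shioda, \emph{Kummer sandwich theorem of certain elliptic K3 surfaces}, Proc. Japan Acad. Ser. A 82 (2006).

\bibitem{SI} T.~Shioda and H.~Inose, \emph{On singular K3 surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem{SD} P.~Swinnerton-Dyer, \emph{Density of rational points on certain surfaces}, Algebra Number Theory 7 (2013).

\bibitem{UV} D.~Ulmer and J.~F.~Voloch, \emph{New unlikely intersections on elliptic surfaces}, arXiv:2508.06680.

\bibitem{Vo} J.~F.~Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. 74 (1990).

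\end{thebibliography}

\end{document}
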